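\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,float}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\DP}{DP}
\newcommand{\bmu}{{\bm\mu}}

\title{A Short Proof of the Classification of Minimal\\ Polynomials in Spin Representations of $\tilde S_n$ and $\tilde A_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Prasad, Velmurugan and Staroletov found the minimal polynomial of every element of the double covers $\tilde S_n$ and $\tilde A_n$ in every irreducible complex spin representation. We give a short proof of their classification, including all sporadic cases. It treats the two groups together and requires no computer calculation.
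\end{abstract}

\section{Introduction}

Let $g$ be an element of a double cover of $S_n$ or $A_n$, lying over a permutation of order $k$. Then $g^k=\varepsilon$ is $\pm1$, so the eigenvalues of $g$ in a spin representation are roots of $x^k-\varepsilon$. Prasad, Velmurugan and Staroletov~\cite{PVS} showed that usually every root occurs, and they listed the exceptions. The purpose of this paper is to give a simpler proof of their result.

The question is a case of a problem of Tiep and Zalesskii~\cite{TZ}, who asked when the minimal polynomial of a group element in an irreducible representation has degree less than the order of the element modulo the center. For spin representations, earlier results concern $3$-cycles (Wales~\cite{Wales}) and elements of prime order (Zalesskii~\cite{Zal}, and Kleshchev--Zalesskii~\cite{KZ} in the modular case). For ordinary representations, Swanson~\cite{Swanson} settled the case of long cycles in $S_n$, and Staroletov~\cite{Star} that of arbitrary elements of $S_n$ and $A_n$.

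As in~\cite{PVS}, the group $\tilde S_n$ is generated by a central involution, written $-1$, and elements $t_1,\dots,t_{n-1}$ with
\[
t_i^2=(t_it_{i+1})^3=-1,\qquad t_it_j=-t_jt_i\quad\text{for }|i-j|\ge2 .
\]
Let $\pi:\tilde S_n\to S_n$ be the projection and $\tilde A_n=\pi^{-1}(A_n)$. The parity and cycle type of $g$ are those of $\pi(g)$. A \emph{spin module} is a complex module on which the element $-1$ acts as the scalar $-1$.

Let $\DP_n$ be the set of strict partitions of $n$. It is the union of $\DP_n^+$ and $\DP_n^-$, according as the number of even parts is even or odd. Each $\lambda\in\DP_n^+$ indexes one irreducible spin module $V_\lambda$ of $\tilde S_n$, which splits into two non-isomorphic irreducible modules over $\tilde A_n$. Each $\lambda\in\DP_n^-$ indexes two, namely $V_\lambda$ and $V_\lambda\otimes\sgn$, which have the same irreducible restriction to $\tilde A_n$. We say that all these modules are \emph{indexed by} $\lambda$. They exhaust the irreducible spin modules of both groups.

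Call $p\in\{3,5\}$ \emph{isolated} in a partition $\alpha$ if exactly one part of $\alpha$ is divisible by $p$ and that part equals $p$. The following statement combines Theorems~1.1 and~1.2 of~\cite{PVS}.

\begin{theorem}[Prasad--Velmurugan--Staroletov]\label{thm:main}
Let $G$ be $\tilde S_n$ or $\tilde A_n$, where $n\geq 2$, and let $V$ be an irreducible spin module of $G$ indexed by $\lambda$. Let $g\in G$ have cycle type $\alpha$, and put $k=\lcm(\alpha)$ and $\varepsilon=g^k$.

If $\alpha=\lambda$ and $(G,\lambda)$ is one of the twelve pairs in Table~\ref{tab:exc}, then the minimal polynomial of $g$ on $V$ is given there. Otherwise it is $x^k-\varepsilon$, with the following exceptions.
\begin{enumerate}
\item If $\lambda=(n)$ and exactly one $p\in\{3,5\}$ is isolated in $\alpha$, it is $\dfrac{x^k-\varepsilon}{x^{k/p}-\varepsilon}$.
\item If $\lambda=(n)$ and both $3$ and $5$ are isolated in $\alpha$, it is $\dfrac{(x^k-\varepsilon)(x^{k/15}-\varepsilon)}{(x^{k/3}-\varepsilon)(x^{k/5}-\varepsilon)}$.
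\item If $\lambda=(n-1,1)$ and both $3$ and $5$ are isolated in $\alpha$, it is $\dfrac{x^k-\varepsilon}{x^{k/15}-\varepsilon}$.
\item If $(\lambda,\alpha)$ is $((3,2),(5))$ or $((3,2,1),(5,1))$, it is $\dfrac{x^5-\varepsilon}{x-\varepsilon}$.
\item If $\lambda=(3,2,1)$ and $\alpha$ is $(3,3)$ or $(6)$, it is $\dfrac{x^k-\varepsilon}{x^{k/3}-\varepsilon}$.
\item If $\lambda=(2,1)$ and $\alpha=(3)$, it is $x-\varepsilon$.
\end{enumerate}
\end{theorem}

The proof in~\cite{PVS} is inductive. It uses reduced Clifford products, the shifted Littlewood--Richardson rule, double covers of wreath products, a determination of the power map by Gauss sums, and Sage computations for $n$ up to $27$. We use none of these. Instead, we remove the $2$-part of $g$ at the outset, using the vanishing of spin characters. What remains is an element of odd order, for which no signs have to be tracked. One character estimate then reduces the problem to five small cycle types.

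Several ideas are borrowed. Multiplying spectra over the factors of a Young subgroup is the basic tool of~\cite{Star} and~\cite{PVS}. Character ratios were used to find the eigenvalues of long cycles in~\cite{Swanson}, and of cycles of prime length in~\cite[Section~5.1]{PVS}. The observation that no power of $g$ has type $\lambda$ unless $g$ does, and the use of constituents indexed by $(m-1,1)$ when $\alpha=\lambda$, also appear in~\cite{PVS}. No result of these three papers is assumed.

Sections~\ref{sec:values} and~\ref{sec:young} state the classical facts that we need and deduce three short lemmas. Section~\ref{sec:equal} contains the character estimate. Theorem~\ref{thm:main} is proved for $\alpha\ne\lambda$ in Section~\ref{sec:generic}, and for $\alpha=\lambda$ in Section~\ref{sec:diagonal}.

\section{Spin Character Values}\label{sec:values}

In this section, we recall Schur's results and use them to separate the $2$-part of an element from its odd part.

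\begin{notation}
Put $M_\lambda=V_\lambda$ for $\lambda\in\DP_n^+$ and $M_\lambda=V_\lambda\oplus(V_\lambda\otimes\sgn)$ for $\lambda\in\DP_n^-$. Let
\[
r_\lambda(w)=\tr(w\mid M_\lambda)/\dim M_\lambda .
\]
The set of eigenvalues of $w$ on a space $W$ is $\Sp(w\mid W)$, and $\Sp_\lambda(w)=\Sp(w\mid M_\lambda)$. The set of roots of $x^a-\varepsilon$ is $\Omega(a,\varepsilon)$. We abbreviate $\Omega_a=\Omega(a,1)$ and $\Omega_a^*=\Omega_a\setminus\{1\}$. Sets of numbers are multiplied elementwise, so that $\Omega_a\Omega_b=\Omega_{\lcm(a,b)}$.
\end{notation}

\subsection{Classical results}

The next theorem is due to Schur~\cite{Schur}; see~\cite[Section~7]{Stem} or~\cite[Chapter~8]{HH}. Its last part is the one-step case of Morris' recursion~\cite{Morris}.

\begin{theorem}\label{thm:schur}
Let $\lambda\in\DP_n$ have $\ell$ parts. Let $V$ be an irreducible spin module of $G\in\{\tilde S_n,\tilde A_n\}$ indexed by $\lambda$, and let $w\in G$.
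\begin{enumerate}
\item $\dim V_\lambda$ is $2^{\lfloor(n-\ell)/2\rfloor}$ times the number of standard shifted tableaux of shape $\lambda$.
\item If $\pi(w)$ has even order, then $r_\lambda(w)=0$.
\item If the cycle type of $w$ is not $\lambda$, then $\tr(w\mid V)=r_\lambda(w)\dim V$.
\item If the cycle type of $w$ is $\lambda$ and $n\ge 2$, then
\[
\tr(w\mid V)=
\begin{cases}
\pm i^{(n-\ell+1)/2}\sqrt{\lambda_1\cdots\lambda_\ell/2}&\text{for }G=\tilde S_n,\ \lambda\in\DP_n^-,\\[2pt]
\frac12\bigl(\tr(w\mid V_\lambda)\pm i^{(n-\ell)/2}\sqrt{\lambda_1\cdots\lambda_\ell}\,\bigr)&\text{for }G=\tilde A_n,\ \lambda\in\DP_n^+.
\end{cases}
\]
\item If $n$ is odd and $w$ has type $(n)$, then $\tr(w\mid V_\lambda)$ is $\pm1$ for $\ell\le2$ and $0$ for $\ell>2$.
\end{enumerate}
\end{theorem}

A permutation of odd order has exactly one preimage of odd order. Hence elements of odd order in $\tilde S_n$ are conjugate whenever they have the same cycle type. We need the following nine values at such elements, which are read from the character tables of $\tilde S_3$, $\tilde S_5$ and $\tilde S_6$ (see~\cite{HH}).
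\begin{equation}\label{eq:small}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cc|ccc|cccc}
\text{type of }h&\multicolumn{2}{c|}{(3)}&\multicolumn{3}{c|}{(5)}&\multicolumn{4}{c}{(3,3)}\\ \hline
\lambda&(3)&(2,1)&(5)&(4,1)&(3,2)&(6)&(5,1)&(4,2)&(3,2,1)\\
r_\lambda(h)&-\frac12&1&-\frac14&\frac16&-\frac14&\frac14&-\frac18&\frac1{10}&-\frac12\\
\Sp_\lambda(h)&\Omega_3^*&\{1\}&\Omega_5^*&\Omega_5&\Omega_5^*&\Omega_3&\Omega_3&\Omega_3&\Omega_3^*
\end{array}
\end{equation}
The last row follows from the one above it. Indeed, $h$ has prime order $p$ and is conjugate to its nontrivial powers. So the multiplicities of $1$ and of each element of $\Omega_p^*$ are proportional to $1+(p-1)r_\lambda(h)$ and $1-r_\lambda(h)$, respectively.

We also recall the Clifford algebra construction of the modules indexed by $(n)$ \cite[Section~3]{Stem}, in the language of spin groups~\cite[Lecture~20]{FH}. Put $m=\lfloor n/2\rfloor$, and let $R$ be the $(n-1)$-dimensional reflection representation of $S_n$.

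\begin{theorem}\label{thm:basic}
For odd $n\ge3$, embed $A_n$ in $\mathrm{SO}(2m)$ by $R$. For even $n$, embed $S_n$ in $\mathrm{SO}(2m)$ by $R\oplus\sgn$. The preimage in $\mathrm{Spin}(2m)$ is $\tilde A_n$ or $\tilde S_n$, respectively, and its two irreducible modules indexed by $(n)$ are the restrictions of the two half-spin modules.

A preimage of a rotation with angles $\theta_1,\dots,\theta_m$ has eigenvalues $\delta e^{i(\pm\theta_1\pm\dots\pm\theta_m)/2}$ on a half-spin module. Here $\delta\in\{1,-1\}$ is fixed, and the signs run over all choices in which the number of plus signs has a fixed parity.
\end{theorem}

\subsection{Removing the $2$-part}

Let $g$, $k$ and $\varepsilon$ be as in Theorem~\ref{thm:main}, and write $k=ab$ with $a$ a power of $2$ and $b$ odd. Then $g=uh$, where $u$ and $h$ are powers of $g$, the order of $u$ is a power of $2$, and the order of $h$ is $b$. We call $h$ the \emph{odd part} of $g$. Since $u^a=\pm1$ and $b$ is odd, we have $u^a=u^{ab}=\varepsilon$.

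\begin{lemma}\label{lem:two}
Let $W$ be a $g$-invariant subspace of a spin module. Suppose that $\tr(g^j\mid W)=0$ whenever $\pi(g^j)$ has even order. Then $\Sp(g\mid W)=\Omega(a,\varepsilon)\Sp(h\mid W)$.
\end{lemma}

\begin{proof}
Let $E$ be an eigenspace of $h$ in $W$. The projection onto $E$ is a polynomial in $h$, so the hypothesis gives $\tr(u^j\mid E)=0$ for $0<j<a$. Hence every $\xi\in\Omega(a,\varepsilon)$ is an eigenvalue of $u$ on $E$, with multiplicity $\frac1a\sum_{j=0}^{a-1}\xi^{-j}\tr(u^j\mid E)=\frac1a\dim E$.
\end{proof}

\section{Restriction to Young Subgroups}\label{sec:young}

Divide $\{1,\dots,n\}$ into blocks of sizes $n_1,\dots,n_l$, and identify the preimage of the symmetric group of the $i$-th block with $\tilde S_{n_i}$. Two elements belonging to different blocks anticommute if both are odd, and commute otherwise.

\subsection{The branching rule}

For $\mu\in\DP_m$, let $e_\mu$ be the central idempotent of $\mathbb C\tilde S_m$ that projects onto the constituents indexed by $\mu$. It is a multiple of $\sum_w r_\mu(w^{-1})w$, so it lies in $\mathbb C\tilde A_m$.

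A \emph{label} is a tuple $\bmu=(\mu^1,\dots,\mu^l)$ with $\mu^i\in\DP_{n_i}$. The idempotent $e_\bmu=e_{\mu^1}\cdots e_{\mu^l}$ lies in $\mathbb C\tilde A_n$ and commutes with every $\tilde S_{n_i}$. We have $M_\lambda=\bigoplus_\bmu e_\bmu M_\lambda$, and we say that $\bmu$ \emph{occurs in} $\lambda$ if $e_\bmu M_\lambda\neq0$. This is decided by Schur's $P$-functions.

\begin{theorem}\label{thm:branch}
The product $P_{\mu^1}\cdots P_{\mu^l}$ is a nonnegative combination of the $P_\lambda$, and $P_\lambda$ appears in it if and only if $\bmu$ occurs in $\lambda$. Moreover, the Pieri rule holds:
\begin{equation}\label{eq:pieri}
P_\mu P_{(d)}=\sum_\lambda 2^{c(\lambda/\mu)-1}P_\lambda .
\end{equation}
The sum is over $\lambda\in\DP_{|\mu|+d}$ with $\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\cdots$, and $c(\lambda/\mu)$ is the number of $j\geq 1$ such that the unshifted skew diagram $\lambda/\mu$ meets column $j$ but not column $j+1$.
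\end{theorem}

The first assertion is contained in~\cite[Theorem~8.1]{Stem} for $l=2$, and follows in general by restricting in stages. For the Pieri rule, see~\cite[III.8]{Mac}. Repeated use of the case $d=1$ gives
\begin{equation}\label{eq:contain}
e_\mu M_\lambda\ne0\quad\Longleftrightarrow\quad\mu\subseteq\lambda .
\end{equation}

\subsection{Traces and spectra on the summands}

\begin{lemma}\label{lem:product}
Let $W=e_\bmu M_\lambda$ and $w=w_1\cdots w_l$, where $w_i\in\tilde S_{n_i}$. Then
\[
\tr(w\mid W)=r_{\mu^1}(w_1)\cdots r_{\mu^l}(w_l)\dim W .
\]
In particular, $r_\lambda(w)$ is a convex combination of the products $\prod_i r_{\mu^i}(w_i)$ as $\bmu$ varies. If all $w_i$ have odd order and $\bmu$ occurs in $\lambda$, then
\begin{equation}\label{eq:product}
\Sp(w\mid e_\bmu M_\lambda)=\Sp_{\mu^1}(w_1)\cdots\Sp_{\mu^l}(w_l).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that all $w_i$ are even. Then $\tilde S_{n_i}$ commutes with $w_j$ for $j\ne i$, so the trace is unchanged when $w_i$ is replaced by the average of its $\tilde S_{n_i}$-conjugates. By Schur's lemma, this average acts on $W$ as the scalar $r_{\mu^i}(w_i)$. The formula follows.

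If some $w_i$ is odd, then the right side is zero, and we show that the left side is too. If $w$ is even, then conjugation by $w_i$ sends $w$ to $-w$. If $w$ is odd, then $e_\bmu w$ is a combination of odd elements, and $r_\lambda$ vanishes on these.

Finally, let all $w_i$ have odd order. By the formula, the characters of $\langle w_1\rangle\times\dots\times\langle w_l\rangle$ on $W$ and on $M_{\mu^1}\otimes\dots\otimes M_{\mu^l}$ are proportional. This gives~\eqref{eq:product}.
\end{proof}

The next lemma is needed only when $\alpha=\lambda$.

\begin{lemma}\label{lem:halves}
Let $G=\tilde S_n$ and $\lambda\in\DP_n^-$, or $G=\tilde A_n$ and $\lambda\in\DP_n^+$. Write $M_\lambda=V\oplus V'$ with $V$ and $V'$ irreducible over $G$. Let $w=w_1\cdots w_l\in G$ with $w_j\in\tilde S_{n_j}$, and suppose that for some $i$ the cycle type of $w_i$ is not $\mu^i$. Then $\tr(w\mid e_\bmu V)=\tr(w\mid e_\bmu V')$.
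\end{lemma}

\begin{proof}
Let $\Delta$ be the difference of the characters of $V$ and $V'$, extended by zero outside $G$ and then linearly. It is invariant under conjugation by even elements, while
\begin{equation}\label{eq:sign}
\Delta(svs^{-1})=-\sgn(v)\Delta(v)\qquad\text{for odd $s$ and all }v\in\tilde S_n .
\end{equation}
Indeed, for $G=\tilde S_n$ it is a class function supported on odd elements, and for $G=\tilde A_n$ conjugation by $s$ interchanges $V$ and $V'$.

Put $e=e_\bmu$ and write $w=w_iy$. Let $\bar w_i$ be the average of the $\tilde A_{n_i}$-conjugates of $w_i$. If $w_i$ is even, then $\bar w_i$ is central in $\mathbb C\tilde A_{n_i}$. If $w_i$ is odd, then $\tilde S_{n_i}=\tilde A_{n_i}\langle w_i\rangle$, so $\bar w_i$ is central in $\mathbb C\tilde S_{n_i}$. In both cases, Schur's lemma and Theorem~\ref{thm:schur}(3) give $e\bar w_i=r_{\mu^i}(w_i)e$. Since $e$ and $y$ commute with $\tilde A_{n_i}$,
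\[
\Delta(ew)=\Delta(e\bar w_iy)=r_{\mu^i}(w_i)\Delta(ey).
\]
The hypothesis forces $n_i\ge2$, so there is an odd $s\in\tilde S_{n_i}$. It satisfies $s(ey)s^{-1}=\sgn(y)ey$. Comparing with~\eqref{eq:sign}, we get $\Delta(ey)=0$.
\end{proof}

\section{Elements with Cycles of Equal Odd Length}\label{sec:equal}

In this section, we show that such elements have all possible eigenvalues as soon as $n\ge7$.

\begin{lemma}\label{lem:ratio}
Let $h\in\tilde S_n$ have odd order and cycle type $(d^s)$, where $n=ds$, and let $\lambda\in\DP_n$.
\begin{enumerate}
\item If $d\ge5$, then $|r_\lambda(h)|\le2^{-2n/5}$.
\item If $d=3$ and $s\ge3$, then $-\frac18\le r_\lambda(h)\le\frac14$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{lem:product}, we may assume that $s=1$. By Theorem~\ref{thm:schur}(5), we may assume that $\lambda$ has at most two parts, and then $|r_\lambda(h)|=1/\dim V_\lambda$. If $\lambda$ has two parts, it contains $(3,1)$ and so has at least two standard shifted tableaux. Thus in both cases Theorem~\ref{thm:schur}(1) gives $\dim V_\lambda\ge2^{(d-1)/2}\ge2^{2d/5}$.

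(2) By~\eqref{eq:small} and Lemma~\ref{lem:product}, each value for $s+1$ is a convex combination of values for $s$ multiplied by $1$ or $-\frac12$. The intervals $[-\frac12,\frac14]$ and $[-\frac18,\frac14]$ are both stable under this operation, and the values for $s=2$ lie in the first. It remains to show that $r_\lambda(h)\ge-\frac18$ for $s=3$. The translations of $\mathbb F_3^2$ form a subgroup of $S_9$, which lifts to a subgroup of order $9$ in $\tilde S_9$. Its eight nontrivial elements are conjugate to $h$. Its fixed space in $M_\lambda$ therefore has dimension $\frac19(1+8r_\lambda(h))\dim M_\lambda$, and this is nonnegative.
\end{proof}

\begin{proposition}\label{prop:equal}
Let $h\in\tilde S_n$ have odd order and cycle type $(d^s)$, where $n=ds\ge7$. Then $\Sp_\lambda(h)=\Omega_d$ for every $\lambda\in\DP_n$.
\end{proposition}

\begin{proof}
The multiplicity of $\eta\in\Omega_d$ is a positive multiple of $1+\sum_{j=1}^{d-1}\eta^{-j}r_\lambda(h^j)$. So it suffices to show that $\sum_{j=1}^{d-1}|r_\lambda(h^j)|<1$. Each $h^j$ has cycles of equal length. By Lemma~\ref{lem:ratio}, the sum is at most
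\[
(n-1)2^{-2n/5}\quad\text{if }3\nmid d,\qquad\qquad \tfrac12+(n-3)2^{-2n/5}\quad\text{if }3\mid d .
\]
We have $n\ge7$ in the first case and $n\ge9$ in the second, and both bounds decrease with $n$ in these ranges. At $n=7$ and $n=9$, respectively, they are less than $1$, because $6^5<2^{14}$ and $12^5<2^{18}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} for $\alpha\neq\lambda$}\label{sec:generic}

We find the spectrum on $M_\lambda$, first for elements of odd order and then for all elements.

\subsection{Elements of odd order}

\begin{proposition}\label{prop:odd}
Let $h\in\tilde S_n$ have odd order $b$ and cycle type $\beta$. Then $\Sp_\lambda(h)=\Omega_b$, except as follows.
\begin{enumerate}
\item[(a)] If $\lambda=(n)$, then $\Sp_\lambda(h)$ consists of the $\eta\in\Omega_b$ whose order is divisible by every $p\in\{3,5\}$ that is isolated in $\beta$.
\item[(b)] If $\lambda=(n-1,1)$ and both $3$ and $5$ are isolated in $\beta$, then $\Sp_\lambda(h)$ consists of the $\eta\in\Omega_b$ whose order is divisible by $3$ or by $5$.
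\item[(c)] If $(\lambda,\beta)$ is $((3,2),(5))$, $((3,2,1),(5,1))$ or $((3,2,1),(3,3))$, then $\Sp_\lambda(h)=\Omega_b^*$.
\item[(d)] If $(\lambda,\beta)=((2,1),(3))$, then $\Sp_\lambda(h)=\{1\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Form a partition $\gamma$ from the following parts of $\beta$: the part $5$, if $5$ is isolated; and the parts equal to $3$, if there are at most two of them and no other part is divisible by $3$. Put $m=|\gamma|$. Write $h=h'h''$, where $h'\in\tilde S_m$ has type $\gamma$, $h''\in\tilde S_{n-m}$, and both have odd order. The order $c$ of $h''$ is coprime to that of $h'$.

We claim that $\Sp_\nu(h'')=\Omega_c$ for every $\nu\in\DP_{n-m}$. Apply~\eqref{eq:product} with one block for each cycle length $d$ of $h''$. By Proposition~\ref{prop:equal}, this block contributes the factor $\Omega_d$, unless its type is $(3)$, $(3,3)$ or $(5)$. In those cases, by the choice of $\gamma$, the element $h''$ has a longer cycle whose length $d'$ is divisible by $d$. The factor $\Omega_{d'}$ then absorbs the contribution of the small block, which is a nonempty subset of $\Omega_d$. This proves the claim.

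If $\gamma$ is empty, we are done. Otherwise~\eqref{eq:contain} and~\eqref{eq:product} give
\[
\Sp_\lambda(h)=X\,\Omega_c,\qquad\text{where}\quad X=\bigcup_{\mu\in\DP_m,\ \mu\subseteq\lambda}\Sp_\mu(h'),
\]
and $\gamma$ is one of $(3)$, $(5)$, $(3,3)$, $(5,3)$, $(5,3,3)$. The same primes are isolated in $\beta$ and in $\gamma$. We compute $X$ from~\eqref{eq:small} and~\eqref{eq:product}.

If $\lambda=(n)$, then only one-part partitions appear in the labels that occur. In the five cases, $X$ is therefore $\Omega_3^*$, $\Omega_5^*$, $\Omega_3$, $\Omega_5^*\Omega_3^*$ and $\Omega_5^*\Omega_3$, respectively. This is (a). Now let $\lambda\ne(n)$.

\smallskip\noindent\textbf{Case 1:} $\gamma=(3)$. Unless $\lambda=(2,1)$, both $(3)$ and $(2,1)$ are contained in $\lambda$, so $X=\Omega_3$. For $\lambda=(2,1)$ we get (d).

\smallskip\noindent\textbf{Case 2:} $\gamma=(5)$ or $(3,3)$. If $\lambda_1\ge4$, then $\lambda$ contains $(4,1)$, and it contains $(5,1)$ or $(4,2)$ when $n\ge6$. So $X=\Omega_5$ or $X=\Omega_3$, respectively. If $\lambda_1\le 3$, then $\lambda$ is $(3,2)$ or $(3,2,1)$, and we get (c).

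\smallskip\noindent\textbf{Case 3:} $\gamma=(5,3)$. The Pieri rule gives $P_1^3=P_3+P_{21}$ and
\begin{align*}
P_{41}P_1^3&=P_{71}+3P_{62}+3P_{53}+3P_{521}+2P_{431},\\
P_{41}P_3&=P_{71}+2P_{62}+2P_{53}+2P_{521}+P_{431}.
\end{align*}
Subtracting, we obtain
\[
P_{41}P_{21}=P_{62}+P_{53}+P_{521}+P_{431}.
\]
Thus both $((4,1),(3))$ and $((4,1),(2,1))$ occur in every $\mu\in\DP_8$ with $\mu_2\ge2$. They contribute $\Omega_5\Omega_3^*$ and $\Omega_5$, so $\Sp_\mu(h')=\Omega_{15}$. If $\lambda_2\ge2$, then $\lambda$ contains such a $\mu$, and $X=\Omega_{15}$.

Let $\lambda=(n-1,1)$. The labels $((4,1),(3))$ and $((5),(2,1))$ occur in $(7,1)$ by~\eqref{eq:pieri}, and together they contribute $\Omega_5\Omega_3^*\cup\Omega_5^*=\Omega_{15}^*$. The eigenvalue $1$ can come only from $((4,1),(2,1))$, which occurs in neither $(8)$ nor $(7,1)$. So $X=\Omega_{15}^*$, which is (b).

\smallskip\noindent\textbf{Case 4:} $\gamma=(5,3,3)$. Choose $\mu\in\DP_{11}$ with $\mu\subseteq\lambda$ and $\mu\ne(11)$. If $\mu=(10,1)$, then the label $((4,1),(6))$ occurs in $\mu$ and contributes $\Omega_5\Omega_3$. Otherwise $\mu_2\ge2$, and we use blocks of sizes $8$ and $3$. By Case~3, there is a label occurring in $\mu$ whose first factor in~\eqref{eq:product} is already $\Omega_{15}$. In both cases $X=\Omega_{15}$.
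\end{proof}

\subsection{Arbitrary elements}

\begin{corollary}\label{cor:M}
For all $\lambda\in\DP_n$ and $g\in\tilde S_n$, the minimal polynomial of $g$ on $M_\lambda$ is $x^k-\varepsilon$, apart from the exceptions (1)--(6) of Theorem~\ref{thm:main}, where it is as stated there.
\end{corollary}

\begin{proof}
Let $h$ be the odd part of $g$. Theorem~\ref{thm:schur}(2) and Lemma~\ref{lem:two} give
\[
\Sp_\lambda(g)=\Omega(a,\varepsilon)\Sp_\lambda(h).
\]
The type $\beta$ of $h$ is obtained from $\alpha$ by replacing each part $2^jd$, with $d$ odd, by $2^j$ parts equal to $d$. Hence the same primes are isolated in $\alpha$ and in $\beta$. Moreover, each of $\beta=(3)$, $(5)$, $(5,1)$ arises only from $\alpha=\beta$, while $\beta=(3,3)$ arises from $\alpha=(3,3)$ and $\alpha=(6)$.

Every root of $x^k-\varepsilon$ is uniquely a product $\xi\eta$ with $\xi\in\Omega(a,\varepsilon)$ and $\eta\in\Omega_b$. Let $q$ be an odd divisor of $k$ that is coprime to $k/q$. Then $(\xi\eta)^{k/q}=\varepsilon\eta^{k/q}$, so $\xi\eta$ is a root of $x^{k/q}-\varepsilon$ exactly when the order of $\eta$ is coprime to $q$. The minimal polynomial has simple roots. Taking $q=3$, $5$, $15$, we see that part (a) of Proposition~\ref{prop:odd} gives (1) and (2), part (b) gives (3), and part (c) gives (4) and (5). Part (d) gives (6).
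\end{proof}

A power of a permutation either has the same cycle type or has two cycles of equal length. So if $\alpha\neq\lambda$, then no power of $g$ has type $\lambda$. By Theorem~\ref{thm:schur}(3), the characters of $\langle g\rangle$ on $V$ and on $M_\lambda$ are then proportional, and Corollary~\ref{cor:M} proves Theorem~\ref{thm:main} in this case.

\section{Proof of Theorem~\ref{thm:main} for $\alpha=\lambda$}\label{sec:diagonal}

Let $\alpha=\lambda$. If $G=\tilde S_n$ and $\lambda\in\DP_n^+$, then $V=M_\lambda$ and Corollary~\ref{cor:M} applies. If $G=\tilde A_n$, then $\lambda\in\DP_n^+$ because $g$ is even. We may therefore assume that $M_\lambda=V\oplus V'$ as in Lemma~\ref{lem:halves}. There are three cases.

\subsection{At least two parts, and $\lambda_1\ge4$}

By Corollary~\ref{cor:M}, it is enough to show that $\Sp(g\mid V)=\Sp_\lambda(g)$. Take the cycles of $g$ as blocks. Write $g=g_1\cdots g_l$, and let $h_i$ be the odd part of $g_i$. Then $g^j=\pm g_1^j\cdots g_l^j$, and the odd part of $g$ is $h_1\cdots h_l$. Consider the labels
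\[
\bmu_0=\bigl((\lambda_1),(\lambda_2),\dots,(\lambda_l)\bigr),\qquad
\bmu_1=\bigl((\lambda_1-1,1),(\lambda_2),\dots,(\lambda_l)\bigr).
\]

If $\bmu\ne\bmu_0$, then some $\mu^i$ has two unequal parts, whereas all cycles of $g_i^j$ have the same length. So Lemma~\ref{lem:halves} applies to every power of $g$, and
\[
\Sp(g\mid e_\bmu M_\lambda)=\Sp(g\mid e_\bmu V)\subseteq\Sp(g\mid V)\qquad\text{for }\bmu\ne\bmu_0 .
\]
It now suffices to show that every eigenvalue of $g$ on $e_{\bmu_0}M_\lambda$ also appears on $e_{\bmu_1}M_\lambda$.

The label $\bmu_1$ occurs in $\lambda$, because~\eqref{eq:pieri} allows each step of the chain
\[
(\lambda_1-1,1)\subset(\lambda_1,\lambda_2)\subset(\lambda_1,\lambda_2,\lambda_3)\subset\dots\subset\lambda .
\]
For any $\bmu$ occurring in $\lambda$, Lemma~\ref{lem:product} and Theorem~\ref{thm:schur}(2) show that $e_\bmu M_\lambda$ satisfies the hypothesis of Lemma~\ref{lem:two}. Hence
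\[
\Sp(g\mid e_\bmu M_\lambda)=\Omega(a,\varepsilon)\Sp_{\mu^1}(h_1)\cdots\Sp_{\mu^l}(h_l).
\]
The products for $\bmu_0$ and $\bmu_1$ differ only in the factor $\Sp_{\mu^1}(h_1)$. Since $\lambda_1\ge4$ and $h_1$ has cycles of equal length, Proposition~\ref{prop:odd} shows that $h_1$ has all possible eigenvalues on $M_{(\lambda_1-1,1)}$. This gives the required inclusion.

\subsection{The case $\lambda=(n)$}

In the setting of Theorem~\ref{thm:basic}, an $n$-cycle is a rotation with angles $2\pi j/n$ for $1\le j\le m=\lfloor n/2\rfloor$. So the eigenvalues of $g$ on $V$ are
\[
\delta e^{2\pi ic_J/n},\qquad c_J=\sum_{j\in J}j-\frac{m(m+1)}4,
\]
where $J$ runs over the subsets of $\{1,\dots,m\}$ whose size has a fixed parity.

Let $m\ge5$. The sums of the subsets of sizes $1$, $2$, $3$ and $4$ fill the integer intervals
\[
[1,m],\qquad[3,2m-1],\qquad[6,3m-3],\qquad[10,4m-6].
\]
Thus odd sizes give all of $[1,3m-3]$, and even sizes give all of $[3,4m-6]$. Each of these intervals contains at least $2m+1\ge n$ integers. Hence $g$ has $n$ distinct eigenvalues, and its minimal polynomial is $x^n-\varepsilon$.

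For $m\le4$, the numbers $c_J$ are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
n&2,\ 3&4,\ 5&6,\ 7&8,\ 9\\ \hline
|J|\text{ even}&-\frac12&\pm\frac32&-3,0,1,2&0,0,\pm1,\pm2,\pm5\\
|J|\text{ odd}&\frac12&\pm\frac12&-2,-1,0,3&\pm1,\pm2,\pm3,\pm4
\end{array}
\]
These lists give the eight entries of Table~\ref{tab:exc} with $\lambda=(n)$. The normalization $\varepsilon=1$ used there for odd $n$ means that $\delta=-1$ for $n=3,5$ and $\delta=1$ for $n=7,9$.

\subsection{At least two parts, and $\lambda_1\le3$}

Only $(2,1)$, $(3,1)$, $(3,2)$ and $(3,2,1)$ remain. Put $\tau=\tr(g\mid V)$ and $\omega=e^{2\pi i/3}$. For $\lambda=(2,1)$, we have $\dim V=1$ and $g^2=-1$, so $g$ acts as $\tau=\pm i$.

In the other three cases, $\dim V_\lambda=4$ and the odd part $h$ of $g$ lies over a $3$-cycle. By Proposition~\ref{prop:odd}, $h$ has three distinct eigenvalues on $V_\lambda$. Since $h$ is conjugate to $h^{-1}$ in $\tilde S_n$, its eigenvalues with multiplicity are $1,1,\omega,\bar\omega$.

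For $\lambda=(3,1)$ we have $G=\tilde A_4$, and $g=h$ if $\varepsilon=1$. Theorem~\ref{thm:schur}(4) gives $\tau=(1\pm i\sqrt3)/2=1+\omega^{\pm1}$. So the two eigenvalues of $g$ on $V$ are $1$ and $\tau-1$.

For $\lambda=(3,2)$ or $(3,2,1)$, we have $g=uh$ with $u^2=-1$. The eigenvalues of $g$ on $V$ are therefore $\pm i,\pm i,\pm i\omega,\pm i\bar\omega$ for some choice of the four signs. By Theorem~\ref{thm:schur}(4), their sum is $\tau=\pm\sqrt3$. Comparing real parts shows that the last two are complex conjugates with sum $\tau$. The first two are then $i$ and $-i$.

This accounts for the remaining entries of Table~\ref{tab:exc} and completes the proof of Theorem~\ref{thm:main}.\qed

\section{Concluding Remarks}

The small cases are arranged differently in~\cite{PVS}. Table~1 of that paper consists of the instances of (1)--(6) with $n\le8$, together with the upper half of our Table~\ref{tab:exc}. Its Table~2 corresponds to the lower half. Classes and modules are distinguished there by signs, whereas we use $\varepsilon$ and $\tau$, which do not depend on conventions. The entry of~\cite{PVS} for $\lambda=\alpha=(6)$ is printed with $\sqrt3$ where $i\sqrt3$ is needed.

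The sign $\varepsilon$ is easy to find. If $k$ is odd, then $\varepsilon=1$ for exactly one of the two preimages of $\pi(g)$, the one of odd order. If $k$ is even and $\pi(g)^{k/2}$ consists of $t$ transpositions, then $g^{k/2}$ is a product of $t$ anticommuting elements with square $-1$, so $\varepsilon=(-1)^{t(t+1)/2}$.

Finally, \cite{PVS} asks for a combinatorial description of the multiplicities of the eigenvalues. For $\alpha\ne\lambda$, the proof of Lemma~\ref{lem:two} shows that the multiplicity of $\xi\eta$ for $g$ is $1/a$ times that of $\eta$ for $h$. In this case the question therefore reduces to elements of odd order.

\begin{table}[H]
\caption{The twelve exceptional pairs $(G,\lambda)$ with $\alpha=\lambda$. Here $\tau=\tr(g\mid V)$, and its two values correspond to the two modules indexed by $\lambda$. In the rows for $\tilde A_n$ we assume that $\varepsilon=1$. If $\varepsilon=-1$, apply the row to $-g$ and negate the roots.}
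\label{tab:exc}
\centering
\medskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
$G$&$\lambda=\alpha$&$\tau$&minimal polynomial\\ \hline
$\tilde S_2$, $\tilde S_3$&$(2)$, $(2,1)$&$\pm i$&$x-\tau$\\
$\tilde S_4$&$(4)$&$\pm\sqrt2$&$x^2-\tau x+1$\\
$\tilde S_5$, $\tilde S_6$&$(3,2)$, $(3,2,1)$&$\pm\sqrt3$&$(x^2+1)(x^2-\tau x+1)$\\
$\tilde S_6$&$(6)$&$\pm i\sqrt3$&$(x^2-1)(x^2-\tau x-1)$\\
$\tilde S_8$&$(8)$&$\pm2$&$(x^8-1)/(x+\tau/2)$\\ \hline
$\tilde A_3$&$(3)$&$(-1\pm i\sqrt3)/2$&$x-\tau$\\
$\tilde A_4$&$(3,1)$&$(1\pm i\sqrt3)/2$&$(x-1)(x+1-\tau)$\\
$\tilde A_5$&$(5)$&$(-1\pm\sqrt5)/2$&$x^2-\tau x+1$\\
$\tilde A_7$&$(7)$&$(1\pm i\sqrt7)/2$&$(x-1)(x^3+(1-\tau)x^2-\tau x-1)$\\
$\tilde A_9$&$(9)$&$-1$&$(x^9-1)/(x-1)$\\
&&$2$&$(x^9-1)/(x^2+x+1)$\\ \hline
\end{tabular}
\end{table}

\end{document}
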